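\documentclass[12pt]{article}

\title{The degree of the Lyashko--Looijenga map\\
on strata of rational functions\\
{\Large (An elementary proof)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\CP{{\mathbb C}{\rm P}}
\def\Aut{{\rm Aut}}
\def\Res{{\rm Res}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cO{{\cal O}}
\def\cT{{\cal T}}
\def\ocM{{\overline{\cal M}}}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
}

\begin{document}

\maketitle

\begin{abstract}
Lando and Zvonkine expressed the degree of the Lyashko--Looijenga map
on any stratum of the space of rational functions as an intersection
number. We give a short proof of their formula. The study of the map on
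the boundary of the Hurwitz space is replaced by an elementary
inequality between the critical values of a rational function and its
principal parts. The formula then follows from counting the points in
the fibers of two linear projections.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

The Hurwitz problem asks how many coverings of the sphere have given
ramification over given points. In genus zero this is a question about
rational functions with given critical values. S.~Lando and
D.~Zvonkine~\cite{LZ} turned it into a question of intersection theory,
and the purpose of this paper is to simplify the proof of their result.

Consider rational functions of degree $n\geq2$ with numbered simple
poles, up to a change of coordinate in the source. They form a dense
open subset of the Hurwitz space $\cH_n$, whose projectivization
$\P\cH_n$ has a hyperplane class $\Psi_n$. The Lyashko--Looijenga map
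$LL$ records the $2n-2$ critical values of a function, with
multiplicities and without order. The multiplicities of the critical
points over one critical value form a partition, the {\em type} of this
value.

Fix partitions $\kappa_1,\dots,\kappa_c$ of positive integers
$d_1,\dots,d_c$ with sum $2n-2$. The {\em stratum}
$\Sigma=\Sigma_{\{\kappa_1,\dots,\kappa_c\}}$ is the closure in $\cH_n$
of the set of functions with $c$ distinct critical values of these
types. Write $\Aut\{d_1,\dots,d_c\}$ for the stabilizer of
$(d_1,\dots,d_c)$ in the symmetric group~$S_c$.

\begin{theorem}[\cite{LZ}, Theorem 4]\label{Thm:main}
For every nonempty stratum $\Sigma$, the degree $\mu$ of $LL$ on
$\Sigma$ is given by
$$
\mu=|\Aut\{d_1,\dots,d_c\}|\;\langle\P\Sigma,\Psi_n^d\rangle,
\qquad d=\dim\P\Sigma .
$$
\end{theorem}

We know of two earlier proofs.
\begin{itemize}
\item Lando and Zvonkine~\cite{LZ} number all the critical points. They
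construct a normal $(2n-2)!$-sheeted ramified covering of $\P\cH_n$,
lift $LL$ to it, and combine three combinatorial counts.
\item M.~Kazarian and S.~Lando (\cite{KL}, Theorem~1.1 and
Proposition~1.4), following T.~Ekedahl, S.~Lando, M.~Shapiro, and
A.~Vainshtein~\cite{ELSV}, regard $LL$ as a morphism to a weighted
projective space and compare the degrees of the source and of the image.
The argument is written out in~\cite{KLZ}, Section~2.1, for one
degenerate finite critical value. This is the simplest earlier proof we
have found. Unlike ours, it also applies in higher genus.
\end{itemize}
Both proofs rest on two facts about the boundary: $LL$ extends to a
morphism on all of $\cH_n$, and the extension vanishes only on the zero
section. Without them there is no morphism between the
projectivizations. The extension is constructed in~\cite{ELSV},
Section~4, by a study of functions on nodal curves, and by B.~Fantechi
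and R.~Pandharipande~\cite{FP} by means of perfect complexes.

\subsection{The basis of the approach}

We assume neither fact, and the only functions whose critical values we
consider are defined on $\CP^1$. For $n\geq3$ the space $\cH_n$ is a
vector bundle, and it has an explicit norm (Definition~\ref{Def:norm}).
All that we need to know about the behavior of $LL$ near the boundary is
the following inequality.

\begin{theorem}\label{Thm:estimate}
Let $f$ be a rational function with $n\geq3$ poles, all simple, and let
$T$ be the largest modulus of its critical values. Then
$$
\frac{\|f\|}{2n+2}\;\leq\;T\;\leq\;3n^{3/2}\,\|f\| .
$$
\end{theorem}

Each half takes one paragraph to prove. To deduce
Theorem~\ref{Thm:main}, we consider the pairs $(f,t)$, where $f$ is a
function of the stratum and $t\in\C^c$ lists its distinct critical
values. By the inequality, the projections to $\P\Sigma$ and to
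$\CP^{c-1}$ are defined everywhere on the projective closure of the set
of pairs. Their degrees are $|\Aut\{d_1,\dots,d_c\}|$ and $\mu$ by
definition, and the formula follows. This step needs no normalization,
no weighted projective space, and no computation of the degree of
$LL(\Sigma)$.

Apart from the basic properties of the moduli space of stable curves, we
use three classical results: Koebe's quarter theorem, Riemann's
existence theorem, and the projection formula.

Several ideas are borrowed. Pulling back the tautological bundle from a
space of critical values comes from~\cite{ELSV,LZ}. Koebe's theorem was
applied to an inverse branch of a polynomial by S.~Smale~\cite{Smale},
and to an inverse branch of a rational function by
E.~Crane~\cite{Crane}; our lower bound uses their argument. The
differentials defining the norm are the standard sections of the
cotangent line bundles, see~\cite{Kapranov} and~\cite{LZ}, Section~4.2.
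Replacing an algebraic relation by an inequality is familiar from the
theory of integral closure~\cite{LT}. We have not found the two-sided
estimate, or this use of it, in the literature.

\subsection{Plan of the paper}

Section~\ref{Sec:def} defines the Hurwitz space and its norm.
Section~\ref{Sec:LL} contains the proofs of the two theorems.

\section{Main definitions}\label{Sec:def}

We suppose that $n\geq3$. The case $n=2$ is a direct computation, done
in Example~\ref{Ex:n=2}.

\subsection{Stable curves}

Let $\ocM_n$ be the moduli space of stable genus $0$ curves
$(S;x_1,\dots,x_n)$. Such a curve is a tree of projective lines with $n$
distinct smooth marked points, each line carrying at least three special
(marked or nodal) points. The space $\ocM_n$ is a smooth projective
variety with a universal curve~\cite{Knudsen}. The cotangent lines at
$x_i$ form a line bundle $\cL_i$ over it.

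For $j\neq k$, the dualizing sheaf of $S$ has a unique meromorphic
section $\omega_{jk}$ whose only poles are simple poles at $x_j$ and
$x_k$, with residues $1$ and $-1$. On each component of the chain
joining $x_j$ to $x_k$ it equals $dz/z$, where $z=0$ and $z=\infty$ are
the points at which the chain enters and leaves the component. On the
other components it is zero. The lines $\C\omega_{jk}$ form a line
bundle over $\ocM_n$, trivialized by the residue at $x_j$. Hence for
$i\neq j,k$ the value $\omega_{jk}(x_i)$ is a regular section
of~$\cL_i$.

\subsection{Hurwitz spaces}

\begin{definition}
The {\em Hurwitz space} is the total space of the vector bundle
$$
\cH_n=\cL_1^\vee\oplus\dots\oplus\cL_n^\vee\oplus\C
$$
over $\ocM_n$. We write its points as $v=(v_1,\dots,v_n,s)$. Let
$\P\cH_n$ be the bundle of lines in $\cH_n$, let $\cT$ be its
tautological line bundle, and put $\Psi_n=c_1(\cT^\vee)$.
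\end{definition}

This is the bundle by which $\Psi_n$ is defined in~\cite{LZ},
Section~2.3. Its points are also interpreted there as stable functions
on nodal curves, but we shall not need that interpretation.

A rational function $f$ with simple poles $x_1,\dots,x_n$ gives a point
of $\cH_n$ as follows. Its principal part $u_i/(z-x_i)$ defines the
tangent vector $v_i=u_i\,\partial/\partial z$ at $x_i$, independently of
the coordinate $z$. The number $s$ is the sum of its $2n-2$ critical
values. The principal parts determine $f$ up to an additive constant,
and $s$ determines the constant. Thus rational functions, up to a change
of coordinate, form the Zariski open set $\cH_n^\circ\subset\cH_n$ where
the curve is smooth and all the $v_i$ are nonzero. Multiplying $f$ by
$\lambda\in\C^*$ multiplies $v$ by~$\lambda$.

\subsection{A norm on the Hurwitz space}

\begin{definition}\label{Def:norm}
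For distinct $i,j,k$, let $r_{ijk}(v)$ be the value of the covector
$\omega_{jk}(x_i)$ on the vector $v_i$. Put
$$
R(v)=\max_{i,j,k}|r_{ijk}(v)|,\qquad \|v\|=R(v)+|s| .
$$
\end{definition}

\begin{lemma}\label{Lem:norm}
The function $\|\cdot\|$ is continuous on $\cH_n$ and is a norm on each
fiber.
\end{lemma}

\paragraph{Proof.}
The functions $r_{ijk}$ and $s$ are regular and linear on the fibers. It
remains to show that $v_i\neq0$ implies $R(v)\neq0$. The component
containing $x_i$ has at least two other special points. Each of them is
a marked point, or a node leading to a subtree that contains a marked
point. This gives two marked points $x_j,x_k$ whose chain passes through
the component of $x_i$. Then $\omega_{jk}(x_i)\neq0$, so
$r_{ijk}(v)\neq0$. \qed

\bigskip

For $f\in\cH_n^\circ$ take a partial fraction decomposition
$f=\varphi_1+\dots+\varphi_n$, where $\varphi_i$ has degree one and has
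its pole at $x_i$. The summands are unique up to additive constants. The
residue theorem gives
\begin{equation}\label{Eq:r}
r_{ijk}(f)=\Res_{x_i}\,\varphi_i\,\omega_{jk}
=\varphi_i(x_k)-\varphi_i(x_j).
\end{equation}

\section{The Lyashko--Looijenga map}\label{Sec:LL}

\subsection{The size of the critical values}

The multiplicity of a critical point of $f\in\cH_n^\circ$ is the order
of vanishing of $df$ there. Since the poles are simple, there are $2n-2$
critical points counted with multiplicities, and none of them is a pole.

\begin{definition}
The {\em Lyashko--Looijenga map} is the algebraic map that sends
$f\in\cH_n^\circ$ to the polynomial $LL(f)=\prod_p\,(y-f(p))$, where $p$
runs over the critical points with their multiplicities.
\end{definition}

\paragraph{Proof of Theorem~\ref{Thm:estimate}.}
Write $R=R(f)$ and $r_{ijk}=r_{ijk}(f)$. A root of $LL(f)$ has
multiplicity at most $n-1$, so there are at least two distinct critical
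values, and $T>0$.

\medskip

{\em The lower bound.}
Fix distinct $i,j,k$ and choose the coordinate with $x_i=0$,
$x_j=\infty$, $x_k=1$. If $u/z$ is the principal part of $f$ at $0$,
then $r_{ijk}=u$ by~(\ref{Eq:r}). The function $1/f$ has no critical
values in the disc $|w|<1/T$, so it has an inverse branch $g$ on this
disc with $g(0)=0$ and $g'(0)=u$. The map $g$ is injective. It omits $1$
and $\infty$, because these points lie over $w=0$ and $g(0)=0$. Koebe's
theorem says that the image of an injective holomorphic function $g$ on
$|w|<\rho$ with $g(0)=0$ contains the disc $|z|<\rho\,|g'(0)|/4$. Hence
$|u|\leq4T$. Thus $R\leq4T$, and since $|s|\leq(2n-2)T$, we get
$\|f\|\leq(2n+2)T$.

\medskip

{\em The upper bound.}
Fix $i$ and take $z=\varphi_i$ as the coordinate. Then
$$
f=z+b+\sum_{j\neq i}\frac{u_j}{z-a_j},
$$
and (\ref{Eq:r}) gives $r_{ijk}=a_k-a_j$ and $r_{jik}=u_j/(a_k-a_j)$ for
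$k\neq i,j$. Consequently
$$
|a_k-a_j|\leq R,\qquad |u_j|=|r_{ijk}\,r_{jik}|\leq R^2 .
$$
At a critical point we have $\sum_{j\neq i}u_j/(z-a_j)^2=1$. Some term
has modulus at least $1/n$, so $|z-a_j|\leq\sqrt n\,R$ for some $j$. Any
two critical points $p,q$ therefore satisfy
$$
|\varphi_i(p)-\varphi_i(q)|\leq(2\sqrt n+1)R\leq3\sqrt n\,R .
$$
Summing over $i$ gives $|f(p)-f(q)|\leq3n^{3/2}R$. So every critical
value lies within $3n^{3/2}R$ of the mean $s/(2n-2)$ of the critical
values, and $T\leq3n^{3/2}\|f\|$. \qed

\subsection{The degree on a stratum}

Let $\Sigma^\circ\subset\cH_n^\circ$ be the set of functions with $c$
distinct critical values whose types are $\kappa_1,\dots,\kappa_c$ in
some order. It is constructible and $\C^*$-invariant, and $\Sigma$ is
its closure. We suppose that it is nonempty.

We use Riemann's existence theorem in the following form. Fix distinct
points $t_1,\dots,t_c\in\C$ and a standard system of loops around them,
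based at~$\infty$. Monodromy is a bijection from the functions in
$\cH_n^\circ$ with exactly these critical values to the tuples
$(\sigma_1,\dots,\sigma_c)$ of nontrivial elements of $S_n$ that have
product $1$, generate a transitive group, and have $cn-(2n-2)$ cycles in
total, fixed points included. Cycles of length $m+1\geq2$ in $\sigma_i$
correspond to critical points of multiplicity $m$ over~$t_i$.

It follows that the number of solutions $f\in\Sigma^\circ$ of
\begin{equation}\label{Eq:pairs}
LL(f)=(y-t_1)^{d_1}\cdots(y-t_c)^{d_c}
\end{equation}
is finite, positive, and the same for all $t\in\C^c$ with distinct
coordinates. This number is the {\em degree} $\mu$ of $LL$ on the
stratum. In particular $\dim\Sigma=c$ and $d=c-1$.

In~\cite{LZ} the degree is defined by counting the preimages of a
generic point in the closed stratum, for the extended map. This gives
the same number: $\Sigma\setminus\Sigma^\circ$ has dimension less than
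$c$, so its image misses a generic polynomial of the
form~(\ref{Eq:pairs}).

\paragraph{Proof of Theorem~\ref{Thm:main}.}
Put $A=|\Aut\{d_1,\dots,d_c\}|$. In the vector bundle $\cH_n\oplus\C^c$
over $\ocM_n$, consider the pairs $(f,t)$ with $f\in\Sigma^\circ$ that
satisfy~(\ref{Eq:pairs}). The coordinates of such a $t$ are distinct.
Each $f\in\Sigma^\circ$ occurs in exactly $A$ pairs, and each $t$ with
distinct coordinates occurs in exactly $\mu$ pairs. The set of pairs is
constructible, $\C^*$-invariant, and of dimension $c$. Let
$Y^\circ\subset\P(\cH_n\oplus\C^c)$ be its projectivization and let $Y$
be the closure of $Y^\circ$. This is a projective variety of dimension
$d$, possibly reducible.

Since $Y^\circ$ is constructible, it is dense in $Y$ in the usual
topology. By Theorem~\ref{Thm:estimate} and continuity, every point
$[v:t]\in Y$ satisfies
$$
\frac{\|v\|}{2n+2}\;\leq\;\max_i|t_i|\;\leq\;3n^{3/2}\,\|v\| .
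$$
By Lemma~\ref{Lem:norm}, $v=0$ if and only if $t=0$. They cannot both
vanish, so neither does. We thus have two morphisms
$$
\P\Sigma\;\stackrel{\alpha}{\longleftarrow}\;Y\;
\stackrel{\beta}{\longrightarrow}\;\CP^{d},
\qquad \alpha[v:t]=[v],\quad\beta[v:t]=[t].
$$
The line spanned by $(v,t)$ projects isomorphically onto the lines
spanned by $v$ and by $t$. Hence $\alpha^*\cT\cong\beta^*\cO(-1)$, and
$\alpha^*\Psi_n=\beta^*H$, where $H$ is the hyperplane class of~$\CP^d$.

Since $\dim(Y\setminus Y^\circ)<d$, the generic fibers of $\alpha$ and
$\beta$ lie in $Y^\circ$, so they consist of $A$ and $\mu$ points
respectively. For the fundamental classes in dimension $d$ this means
that $\alpha_*[Y]=A\,[\P\Sigma]$ and $\beta_*[Y]=\mu\,[\CP^d]$. By the
projection formula,
$$
A\,\langle\P\Sigma,\Psi_n^d\rangle
=\langle Y,\alpha^*\Psi_n^d\rangle
=\langle Y,\beta^*H^d\rangle
=\mu\,\langle\CP^d,H^d\rangle=\mu .
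$$
This is the required formula for $n\geq3$. The next example settles
$n=2$. \qed

\begin{example}\label{Ex:n=2}
A function with two numbered simple poles has a unique normal form
$z+b+u/z$ with $u\neq0$. The space $\cH_2$ is the plane $(b,u)$, on
which $\C^*$ acts with weights $1$ and $2$. So $\P\cH_2$ is a weighted
projective line and $\langle\P\cH_2,\Psi_2\rangle=1/2$. The critical
values $b\pm2\sqrt u$ are distinct, so the only stratum is
$\Sigma_{\{1,1\}}=\cH_2$. They determine $b$ and $u$, and therefore
$\mu=1=|\Aut\{1,1\}|\cdot\frac12$.
\end{example}

\begin{example}
For $n=3$ the strata are $\Sigma_{\{1,1,1,1\}}$, $\Sigma_{\{2,1,1\}}$,
and $\Sigma_{\{2,2\}}$. Counting tuples in $S_3$ gives $\mu=24$, $6$,
$2$, while $A=24$, $2$, $2$. The projectivized strata thus have degrees
$1$, $3$, $1$ in $\P\cH_3=\CP^3$. They are the whole space, a cubic
surface, and a line, in agreement with the description of $\P\cH_3$
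in~\cite{LZ}.
\end{example}

\begin{remark}
The two facts on which the earlier proofs rest also follow from
Theorem~\ref{Thm:estimate}. The coefficients of $LL$ are regular on
$\cH_n^\circ$. By the upper bound they are locally bounded on the smooth
variety $\cH_n$, so they extend to it. By the lower bound the extension
takes the value $y^{2n-2}$ only on the zero section.
\end{remark}

\end{document}
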